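\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hpsi}{\widehat{\psi}_{m,k}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hS}{\widehat{\Sigma}}

\title{Stabilized Higher-Order Influence Functions:\\ A Short Proof by Complex Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-order influence functions estimate the bilinear form $\mu^\top\Sigma^{-1}\eta$ by $U$-statistics whose kernels contain an estimate of $\Sigma^{-1}$. \citet{liu2026} proved that this estimate may be computed from the same sample as the $U$-statistics. Their proof rests on M\"obius inversion and graph counting. We give a short proof that uses neither. Averaging over bounded complex weights turns the estimator into a geometric sum in one matrix, and a telescoping identity then compares it with the oracle estimator, sample by sample. The only tools needed beyond this identity are the matrix Bernstein inequality and the variance of a degenerate $U$-statistic. The argument also sharpens the bias bound, applies to the estimator itself as well as to its truncated surrogate, and identifies the limiting variance. Finally, we show that the published normality statement needs a lower bound on the order of the estimator, and we prove it with that correction.
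\end{abstract}

\section{Introduction}\label{sec:intro}

Many statistical questions concern a single smooth functional of a high-dimensional distribution. Plug-in estimators of such a functional are typically too biased for inference, and a first-order correction does not always suffice. Higher-order influence functions (HOIFs), developed by \citet{robins2008}, remove further bias by adding $U$-statistics of increasing order. Their central object is a bilinear form $\psi=\mu^\top\Sigma^{-1}\eta$, in which $\Sigma$ is the Gram matrix of a $k$-dimensional covariate.

To compute an HOIF estimator one must estimate $\Sigma^{-1}$. \citet{liu2017} invert the Gram matrix of an independent sample. \citet{liu2020} observed in simulations that using the \emph{same} sample is numerically more stable. The kernel then depends on every observation, so the standard theory of $U$-statistics does not apply to it. Following an earlier draft \citep{liu2023}, \citet{liu2026} obtained bias and variance bounds and asymptotic normality for this \emph{stabilized} estimator. They expand the inverse Gram matrix in a Neumann series, apply M\"obius inversion on partition lattices, and bound the resulting terms by the first Betti numbers of associated graphs. We know of no shorter proof in the literature.

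\subsection{Our contributions}

We prove the main theorem of \citet{liu2026} without analyzing the dependence between the inverse Gram matrix and the sample. Lemma~\ref{lem:identity} writes the difference between the order-$m$ estimator and its oracle version as an average of products of $m-1$ small matrices. The identity holds for every sample and every choice of the plugged-in matrix, so operator norms are enough to bound the difference. The bias bound, the variance bound and the limit law are then inherited from the oracle. The whole argument, for the regime $m\asymp\log n$ treated by \citet{liu2026}, is in Sections~\ref{sec:weights} and~\ref{sec:proof}.

Two ideas come from earlier work. Bounded complex weights with mean one and vanishing higher moments were used by \citet[Lemma~1]{ortega2009} to extract the square-free part of a polynomial. We use their device, with the weights drawn from the basic factor $1+\cos\theta$ of a Riesz product. Deterministic comparisons between a higher-order estimator and its oracle version appear in \citet{zhou2021}, for functionals on Hilbert spaces, and in \citet{chang2026}, for cross-fitted estimators on Banach spaces. Those papers study other estimators and bound the remainder in other ways. Our contribution is to combine the two ideas for the stabilized HOIF estimator.

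\subsection{Notation}

We write $\bbU_{n,j}h$ for the average of $h(O_{i_1},\dots,O_{i_j})$ over all ordered $j$-tuples of distinct indices, and $\bbP_n=\bbU_{n,1}$. The Euclidean, operator and $L^p$ norms are $|\cdot|$, $\|\cdot\|_{\op}$ and $\|\cdot\|_p$, and $\|A\|_{2,n}=(\bbP_nA^2)^{1/2}$. Matrix products are ordered by increasing index, and an empty product is $I$. The distribution of the data, $k$ and $m$ may all change with $n$. Constants, including those implied by $\lesssim$, do not depend on $n$, and bounds are asserted for all large $n$. Throughout,
\begin{equation*}
\epsilon_n=\sqrt{k\log n/n}.
\end{equation*}

\subsection{Organization}

Section~\ref{sec:setup} gives the setting. Section~\ref{sec:theory} states the theorem and derives the key identity, and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:conclusion} collects some further remarks. The Appendix concerns only orders $m$ smaller than $\log n$.

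\section{Problem Setting and A Review of the Estimators}\label{sec:setup}

We observe $n$ independent copies $O_i$ of $O=(X,A,Y)\in\mathbb{R}^k\times\mathbb{R}\times\mathbb{R}$. The target is
\begin{equation*}
\psi=\mu^\top\Omega\eta,\qquad \mu=\E(XA),\quad \eta=\E(XY),\quad \Sigma=\E(XX^\top),\quad \Omega=\Sigma^{-1}.
\end{equation*}
Let $\hS=\bbP_n(XX^\top)$ and $\hO=\hS^{-1}$. The assumptions are those of \citet{liu2026}.

\begin{assumption}\label{as:cov}
We have $\|X^\top X\|_\infty\lesssim k$, the spectrum of $\Sigma$ lies in a fixed compact subset of $(0,\infty)$, and $\hS$ is almost surely invertible.
\end{assumption}

\begin{assumption}\label{as:stable}
The projection $(\Pi h)(x)=x^\top\Omega\,\E\{Xh(X)\}$ satisfies $\|\Pi h\|_\infty\le C_\Pi\|h\|_\infty$ for all bounded $h$.
\end{assumption}

\begin{assumption}\label{as:bounded}
We have $\|A\|_\infty+\|Y\|_\infty\lesssim1$.
\end{assumption}

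Let $a(x)=x^\top\Omega\mu$ and $b(x)=x^\top\Omega\eta$. These are the images of $\E(A\mid X)$ and $\E(Y\mid X)$ under $\Pi$, so one constant $H$ bounds $|A|$, $|Y|$, $|a(X)|$ and $|b(X)|$. The first-order influence function of $\psi$,
\begin{equation*}
\phi(O)=A\,b(X)+Y a(X)-a(X)b(X)-\psi,
\end{equation*}
is therefore uniformly bounded, and it has mean zero.

For a $k\times k$ matrix $M$, the HOIF estimator of order $m\ge2$ is
\begin{equation}\label{eq:def}
\hpsi(M)=\sum_{j=2}^m\bbU_{n,j}\Big[A_1X_1^\top M\Big\{\prod_{s=3}^j(I-X_sX_s^\top M)\Big\}X_2Y_2\Big],
\end{equation}
where $M$ is held fixed as the indices vary. The oracle takes $M=\Omega$, the estimator of \citet{liu2017} computes $M$ from an independent sample, and the stabilized estimator takes $M=\hO$.

Replacing $X$ by $\Sigma^{-1/2}X$ leaves $\psi$, $\phi$ and $\hpsi(\hO)$ unchanged and preserves the assumptions. We may thus assume that $\Sigma=I$ and that $|X|^2\le Bk$ for a constant $B\ge1$. The matrices $W_i=X_iX_i^\top-I$ then satisfy
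\begin{equation}\label{eq:W}
\E W_i=0,\qquad \|W_i\|_{\op}\le Bk,\qquad \E W_i^2=\E(|X|^2XX^\top)-I\preceq BkI .
\end{equation}
In these coordinates, \citet{liu2026} state their moment bounds for the surrogate
\begin{equation*}
\chi_{m,k}(\Omega)=\hpsi(\hO_J),\qquad \hO_J=\sum_{l=0}^J(I-\hS)^l .
\end{equation*}

\section{The Statistical Guarantees and the Key Identity}\label{sec:theory}

\subsection{Statistical guarantees}

Parts (1) and (2) below are Theorem~1 of \citet{liu2026}, with one correction that we explain after the statement. Part (3) is the sharper result from which we derive them.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:cov}--\ref{as:bounded} hold and that $k\lesssim n/\log^3n$. Let $J=\lceil C_0\log n\rceil$ for any fixed $C_0>0$.
\begin{enumerate}[label=(\arabic*)]
\item If $m\asymp\log n$, then $\hpsi(\hO)=\chi_{m,k}(\Omega)+o_{\bbP}(n^{-1/2})$, and
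\begin{align*}
|\E\chi_{m,k}(\Omega)-\psi|&\lesssim\big(\|A\|_2\|Y\|_2+\|A\|_\infty\|Y\|_2+\|A\|_2\|Y\|_\infty\big)\Big(\frac{km}{n}\Big)^{\lceil (m-1)/4\rceil\vee1},\\
\var\{\chi_{m,k}(\Omega)\}&\lesssim\frac1n+\frac{k}{n^2}.
\end{align*}
Both bounds also hold for $\hpsi(\hO)$.

\item Let $2\le m\lesssim\log n$, and suppose that
\begin{equation}\label{eq:cond}
(km/n)^{\lceil(m-1)/4\rceil}=o(n^{-1/2}),
\end{equation}
which is automatic when $m\asymp\log n$. Then $n\,\var\{\hpsi(\hO)\}-\var(\phi)\to0$. If $\nu^2=\lim_n n\,\var\{\hpsi(\hO)\}$, then
\begin{equation*}
\sqrt n\,\{\hpsi(\hO)-\psi\}\rightsquigarrow\mathcal N(0,\nu^2).
\end{equation*}

\item If $3\le m\lesssim\log n$, there is a constant $C$ such that, for $M\in\{\hO,\hO_J\}$,
\begin{align}
|\E\hpsi(M)-\psi|&\le\min\{\|A\|_\infty\|Y\|_2,\ \|A\|_2\|Y\|_\infty\}\,(C\epsilon_n)^{m-1},\label{eq:bias}\\
\|\hpsi(M)-\psi-\bbP_n\phi\|_2&\le C\sqrt k/n+(C\epsilon_n)^{m-1}.\label{eq:linear}
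\end{align}
\end{enumerate}
\end{theorem}

\citet{liu2026} state part (2) without condition \eqref{eq:cond}. Their argument for it presupposes a bias of order $o(n^{-1/2})$, and \eqref{eq:cond} says exactly that the rate in their bias bound is this small. Without some such condition the statement is false, as we show in Appendix~\ref{app:counter}.

\begin{proposition}\label{prop:counter}
Fix $m\ge2$ and let $k=\lfloor n/\log^3n\rfloor$. There are distributions satisfying Assumptions~\ref{as:cov}--\ref{as:bounded} under which $\sqrt n\,|\hpsi(\hO)-\psi|\to\infty$ in probability.
\end{proposition}

\subsection{The complex reweighting identity}\label{sec:weights}

Let $\theta$ have density $(1+\cos\theta)/(2\pi)$ on $[-\pi,\pi]$. Let $\xi_1,\dots,\xi_n$ be independent copies of $2e^{\mathrm i\theta}$, independent of the data, and write $\E_\xi$ for expectation over these weights alone. The Fourier coefficients of the density give
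\begin{equation}\label{eq:xi}
|\xi_i|=2,\qquad \E_\xi\,\xi_i=1,\qquad \E_\xi\,\xi_i^r=0\quad(r\ge2).
\end{equation}
Define the weighted sample means
\begin{equation*}
z=\frac1n\sum_{i=1}^n\xi_i,\qquad u=\frac1n\sum_{i=1}^n\xi_iA_iX_i,\qquad v=\frac1n\sum_{i=1}^n\xi_iY_iX_i,\qquad G=\frac1n\sum_{i=1}^n\xi_iX_iX_i^\top,
\end{equation*}
and put $c_{n,m}=n^m(n-m)!/n!$.

\begin{lemma}\label{lem:identity}
Let $2\le m\le n$. For every sample and every matrix $M$, which may depend on the sample,
\begin{equation}\label{eq:identity}
\hpsi(M)-\hpsi(I)=c_{n,m}\sum_{r=0}^{m-2}\E_\xi\big\{u^\top(zI-MG)^r\,(M-I)\,(zI-G)^{m-2-r}\,v\big\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:xi}, $\E_\xi(\xi_{i_1}\cdots\xi_{i_m})$ is one if the indices are distinct and zero otherwise. Hence, for any kernel $h$,
\begin{equation*}
\bbU_{n,m}h=c_{n,m}\,\E_\xi\Big\{n^{-m}\sum_{i_1,\dots,i_m=1}^n\xi_{i_1}\cdots\xi_{i_m}\,h(O_{i_1},\dots,O_{i_m})\Big\}.
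\end{equation*}
Regard the $j$th kernel in \eqref{eq:def} as a function of $m$ arguments that ignores the last $m-j$. The unrestricted sum factorizes, and we obtain
\begin{equation*}
\hpsi(M)=c_{n,m}\,\E_\xi\{u^\top F(M)v\},\qquad F(M)=\sum_{r=0}^{m-2}z^{m-2-r}M(zI-GM)^r .
\end{equation*}
Put $S=zI-GM$ and $T=zI-G$. Summing the geometric series gives $GF(M)=z^{m-1}I-S^{m-1}$ and $GF(I)=z^{m-1}I-T^{m-1}$. Since $T-S=G(M-I)$ and $SG=G(zI-MG)$,
\begin{align*}
G\{F(M)-F(I)\}=T^{m-1}-S^{m-1}&=\sum_{r=0}^{m-2}S^r(T-S)T^{m-2-r}\\
&=G\sum_{r=0}^{m-2}(zI-MG)^r(M-I)T^{m-2-r}.
\end{align*}
If $G$ is invertible, cancel it. The resulting identity is polynomial in the entries of $G$, so it holds for every $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first use \eqref{eq:identity} to replace $\hO$ and $\hO_J$ by $I$. The bias and the variance are then computed for the oracle $\hpsi(I)$.

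\subsection{A comparison lemma}

We need the matrix Bernstein inequality \citep[Theorem~6.1.1]{tropp2015}. Let $Z_i$ be independent, centered, complex $k\times k$ matrices with $\|Z_i\|_{\op}\le L$, such that $\sum_i\E Z_iZ_i^*$ and $\sum_i\E Z_i^*Z_i$ have operator norm at most $\sigma^2$. Then
\begin{equation*}
\bbP\Big(\Big\|\sum_iZ_i\Big\|_{\op}\ge t\Big)\le2k\exp\Big(-\frac{t^2/2}{\sigma^2+Lt/3}\Big)\qquad(t\ge0).
\end{equation*}
We apply it to
\begin{equation*}
\delta=\|\hS-I\|_{\op}=\Big\|\frac1n\sum_iW_i\Big\|_{\op},\qquad \gamma=\|G-zI\|_{\op}=\Big\|\frac1n\sum_i\xi_iW_i\Big\|_{\op}.
\end{equation*}
By \eqref{eq:W}, we may take $L=2Bk/n$ and $\sigma^2=4Bk/n$ in both cases. So each of $\delta$ and $\gamma$ exceeds $g(s)=\sqrt{2\sigma^2s}+2Ls/3$ with probability at most $2ke^{-s}$. That is, each is stochastically dominated by $g(\log 2k+\mathcal E)$, where $\mathcal E$ is standard exponential. If $2k\le n$ and $p\ge\log n$, then $\|\log 2k+\mathcal E\|_p\le2p$, and both $L^p$ norms are at most $g(2p)$. Therefore
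\begin{equation}\label{eq:moments}
\|\delta\|_p+\|\gamma\|_p\le C_1\sqrt{kp/n}\qquad\text{for }\log n\le p\le n/k,
\end{equation}
where $C_1\ge1$ depends only on $B$.

\begin{lemma}\label{lem:compare}
Under the conditions of Theorem~\ref{thm:main}, let $2\le m\lesssim\log n$. There are a constant $C$ and a random variable $R$ with $\|R\|_2\le(C\epsilon_n)^{m-1}$ such that
\begin{equation*}
|\hpsi(M)-\hpsi(I)|\le\|A\|_{2,n}\|Y\|_{2,n}\,R\qquad\text{for }M\in\{\hO,\hO_J\}.
\end{equation*}
\end{lemma}

\begin{proof}
We define $R$ separately on two events.

\medskip\noindent\textbf{Step i: the event $\delta\le1/2$.} Both choices of $M$ satisfy $\|M-I\|_{\op}\le\sum_{l\ge1}\delta^l\le2\delta\le1$. Since $|z|\le2$ and
\begin{equation*}
zI-MG=z(I-M)-M(G-zI),
\end{equation*}
each of the $m-1$ matrix factors in a summand of \eqref{eq:identity} has norm at most $4(\delta+\gamma)$. The design matrix has operator norm $(n\|\hS\|_{\op})^{1/2}$, so $|u|\le2\|\hS\|_{\op}^{1/2}\|A\|_{2,n}$, and likewise for $v$. Thus $|u||v|\le6\|A\|_{2,n}\|Y\|_{2,n}$. Also $c_{n,m}\le2^m$, because $m\le n/2$. On this event we may therefore take
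\begin{equation*}
R=6m\,2^m\,\E_\xi\{(4\delta+4\gamma)^{m-1}\}.
\end{equation*}
Jensen's inequality and \eqref{eq:moments} with $p=2m\vee\log n$ bound the $L^2$ norm of this quantity by $(C\epsilon_n)^{m-1}$.

\medskip\noindent\textbf{Step ii: the event $\delta>1/2$.} Here a crude bound suffices. For $M\in\{I,\hO,\hO_J\}$ and all $i,l$,
\begin{equation*}
|X_i^\top MX_l|\le K:=n(3\delta)^J .
\end{equation*}
For $\hO$ this holds because $(X_i^\top\hO X_l/n)_{i,l}$ is an orthogonal projection. For $I$ and $\hO_J$ it follows from $Bk\le n$ and $\|\hO_J\|_{\op}\le(1+\delta)^J\le(3\delta)^J$. Multiplying out the product in \eqref{eq:def} bounds the $j$th kernel by $|A_1Y_2|\,K(1+K)^{j-2}$. Hence $|\hpsi(M)|\le\|A\|_{2,n}\|Y\|_{2,n}(2K)^m$, and we may take $R=2(2K)^m$.

Now let $p=(3eC_1)^{-2}\,n/k$, so that $\|3\delta\|_p\le1/e$ by \eqref{eq:moments}. We have $p\gtrsim\log^3n$, whereas $mJ$ and $m\log n$ are $O(\log^2n)$. As $3\delta>1$ on this event,
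\begin{equation}\label{eq:bad}
\E(R^2;\ \delta>1/2)\le4(2n)^{2m}\,\E(3\delta)^p\le4(2n)^{2m}e^{-p}\le n^{-m}\le\epsilon_n^{2(m-1)}.
\end{equation}
Adding the two contributions proves the lemma.
\end{proof}

\subsection{Bias analysis}

The oracle estimator is
\begin{equation}\label{eq:oracle}
\hpsi(I)=\sum_{j=2}^m(-1)^j\,\bbU_{n,j}\big(A_1X_1^\top W_3\cdots W_jX_2Y_2\big).
\end{equation}
The term $j=2$ has mean $\mu^\top\eta=\psi$, and the others have mean zero. By Lemma~\ref{lem:compare} and the Cauchy--Schwarz inequality, the bias of $\hpsi(M)$ is at most $\|A\|_\infty\|Y\|_2\|R\|_2$ in absolute value. The same holds with $A$ and $Y$ interchanged, which proves \eqref{eq:bias}.

Suppose that $m\asymp\log n$, and put $t=km/n$. Then $\epsilon_n^2\asymp t\to0$. For large $n$ we have $C\epsilon_n\le t^{1/3}$ and $(m-1)/3\ge\lceil(m-1)/4\rceil\ge1$. Hence $(C\epsilon_n)^{m-1}\le t^{\lceil(m-1)/4\rceil\vee1}$, which is the bias bound in part (1).

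\subsection{Variance analysis}

The oracle has fixed kernels, so the classical decomposition of \citet{hoeffding1948} applies to it, as it does in \citet{liu2017}.

\begin{lemma}\label{lem:oracle}
If $m\ge3$ and $4Bkm\le n$, then $\|\hpsi(I)-\psi-\bbP_n\phi\|_2\lesssim\sqrt k/n$.
\end{lemma}

\begin{proof}
In \eqref{eq:oracle}, write $A_1X_1=\mu+(A_1X_1-\mu)$ and $X_2Y_2=\eta+(X_2Y_2-\eta)$. This splits each summand into four. Every resulting kernel is a product of some number $d\le m$ of independent centered factors, and at most four kernels have any given $d$. The kernel with $d=0$ is $\psi$. The kernels with $d=1$ add up to
\begin{equation*}
(AX-\mu)^\top\eta+\mu^\top(XY-\eta)-\mu^\top W\eta=\phi .
\end{equation*}

After relabeling, a kernel with $d\ge2$ has the form $h=\pm L_1^\top W_2\cdots W_{d-1}L_d'$, where $L$ is $AX-\mu$ or $W\mu$, and $L'$ is $XY-\eta$ or $W\eta$. These four vectors are the centered versions of $AX$, $a(X)X$, $YX$ and $b(X)X$, so their covariance matrices are at most $H^2I$. For any fixed vector $w$ we thus have, using \eqref{eq:W},
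\begin{equation*}
\E(L^\top w)^2\le H^2|w|^2,\qquad \E|Ww|^2\le Bk|w|^2,\qquad \E|L'|^2\le H^2k .
\end{equation*}
Integrating out the factors from left to right gives $\E h^2\le H^4(Bk)^{d-1}$.

The kernel $h$ has mean zero in each argument. So $\bbU_{n,d}h$ is an average of $\binom nd$ uncorrelated, centered, symmetrized copies of $h$. Since $\binom nd\ge(n/d)^d$ and $Bkd/n\le1/4$,
\begin{equation*}
\E(\bbU_{n,d}h)^2\le H^4\Big(\frac dn\Big)^d(Bk)^{d-1}\le H^4\,\frac{Bk}{n^2}\,d^2\,4^{2-d}.
\end{equation*}
Take square roots and sum over $d\ge2$.
\end{proof}

Lemmas~\ref{lem:compare} and~\ref{lem:oracle} give \eqref{eq:linear}, which completes part (3).

If $m\asymp\log n$, then $(C\epsilon_n)^{m-1}=o(1/n)$, because $\epsilon_n\to0$. Since $\phi$ is bounded, \eqref{eq:linear} yields $\var\{\hpsi(M)\}\lesssim1/n+k/n^2$ for both choices of $M$. Applying Lemma~\ref{lem:compare} to both choices gives $\|\hpsi(\hO)-\chi_{m,k}(\Omega)\|_2=o(1/n)$. This completes part (1).

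\subsection{Asymptotic normality}

Part (2) follows from
\begin{equation}\label{eq:AL}
\sqrt n\,\|\hpsi(\hO)-\psi-\bbP_n\phi\|_2\to0 .
\end{equation}
Indeed, \eqref{eq:AL} shows that the standard deviations of $\sqrt n\,\hpsi(\hO)$ and $\phi$ differ by $o(1)$. Hence $n\,\var\{\hpsi(\hO)\}-\var(\phi)\to0$ and $\var(\phi)\to\nu^2$. The variables $\phi(O_i)$ are uniformly bounded, so Lindeberg's theorem gives $\sqrt n\,\bbP_n\phi\rightsquigarrow\mathcal N(0,\nu^2)$, where $\nu=0$ is allowed.

For $m\asymp\log n$, \eqref{eq:AL} is immediate from \eqref{eq:linear}. Appendix~\ref{app:small} verifies it for the other orders that satisfy \eqref{eq:cond}. \qed

\section{Concluding Remarks}\label{sec:conclusion}

\begin{enumerate}[label=(\arabic*)]
\item Step i of Lemma~\ref{lem:compare} uses nothing about $M$ except that it is close to $I$. On the event where $\delta\le1/2$ and $\|M-I\|_{\op}\le\tau\le1$, the same computation gives $\|R\|_2\le\{C(\tau+\epsilon_n)\}^{m-1}$. Letting $\tau\to0$ slowly and using Lemma~\ref{lem:oracle}, we get
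\begin{equation*}
\hpsi(M)=\psi+\bbP_n\phi+o_{\bbP}(n^{-1/2})
\end{equation*}
whenever $m\asymp\log n$, $k=o(n/\log n)$ and $\|M-\Omega\|_{\op}=o_{\bbP}(1)$, however $M$ depends on the data. In particular, the stabilized and sample-split estimators are asymptotically equivalent in this regime.

\item Assumption~\ref{as:stable} was used only to bound the two functions $a$ and $b$. Lemma~\ref{lem:compare} and the bias bound \eqref{eq:bias} do not need it.

\item Our comparison requires $\epsilon_n$ to be small. It does not explain the good numerical behavior that \citet{liu2026} report when $k$ is comparable to $n$.
\end{enumerate}

\begin{thebibliography}{10}

\bibitem[Chang and Kuchibhotla(2026)]{chang2026}
W.~Chang and A.~K. Kuchibhotla.
Sharp debiasing for smooth functional estimation in Banach spaces.
arXiv:2604.01470, 2026.

\bibitem[Hoeffding(1948)]{hoeffding1948}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
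\emph{The Annals of Mathematical Statistics}, 19(3):293--325, 1948.

\bibitem[Liu and Li(2023)]{liu2023}
L.~Liu and C.~Li.
New $\sqrt n$-consistent, numerically stable higher-order influence function estimators.
arXiv:2302.08097, 2023.

\bibitem[Liu et~al.(2017)]{liu2017}
L.~Liu, R.~Mukherjee, W.~K. Newey, and J.~M. Robins.
Semiparametric efficient empirical higher order influence function estimators.
arXiv:1705.07577, 2017.

\bibitem[Liu et~al.(2020)]{liu2020}
L.~Liu, R.~Mukherjee, and J.~M. Robins.
On nearly assumption-free tests of nominal confidence interval coverage for causal parameters estimated by machine learning.
\emph{Statistical Science}, 35(3):518--539, 2020.

\bibitem[Liu et~al.(2026)]{liu2026}
N.~Liu, C.~Li, Y.~Gu, and L.~Liu.
Stabilized higher-order influence functions: Statistical theory of a class of bilinear forms.
arXiv:2607.04743, 2026.

\bibitem[Ortega-Cerd\`a et~al.(2009)]{ortega2009}
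J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es, and K.~Seip.
The Sidon constant for homogeneous polynomials.
arXiv:0903.1455, 2009.

\bibitem[Robins et~al.(2008)]{robins2008}
J.~Robins, L.~Li, E.~Tchetgen~Tchetgen, and A.~van~der Vaart.
Higher order influence functions and minimax estimation of nonlinear functionals.
In \emph{Probability and Statistics: Essays in Honor of David A. Freedman}, pages 335--421. IMS, 2008.

\bibitem[Tropp(2015)]{tropp2015}
J.~A. Tropp.
An introduction to matrix concentration inequalities.
\emph{Foundations and Trends in Machine Learning}, 8(1--2):1--230, 2015.

\bibitem[Zhou et~al.(2021)]{zhou2021}
F.~Zhou, P.~Li, and C.-H. Zhang.
High-order statistical functional expansion and its application to some nonsmooth problems.
arXiv preprint, 2021.

\end{thebibliography}

\appendix

\section{Technical Details for Orders Below $\log n$}

\subsection{Proof of \eqref{eq:AL} under condition \eqref{eq:cond}}\label{app:small}

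Put $\rho=k/n$ and $q=\lceil(m-1)/4\rceil$, so that $\rho^q=o(n^{-1/2})$. By passing to subsequences, we may assume that $m$ tends to infinity or is constant.

\paragraph{The case $m\to\infty$.} Since $\log n\lesssim\rho^{-1/3}$, we have $\epsilon_n\lesssim\rho^{1/3}$. For large $n$, $(C\epsilon_n)^{m-1}\le\rho^{3(m-1)/10}\le\rho^q$, and \eqref{eq:linear} gives \eqref{eq:AL}.

\paragraph{The case of constant $m\ge4$.} Here $m-1>2q$, and $\rho\le n^{-1/(2q)}$ for large $n$. Hence $(C\epsilon_n)^{m-1}\lesssim(\log n)^{(m-1)/2}\,n^{-(m-1)/(4q)}=o(n^{-1/2})$, and \eqref{eq:linear} applies again.

\paragraph{The case $m\in\{2,3\}$.} Now $q=1$, so it suffices to bound the norm in \eqref{eq:AL} by $O(\rho)$. Let $P_{il}=X_i^\top\hO X_l/n$. The matrix $P$ is an orthogonal projection of trace $k$, and its off-diagonal part has operator norm at most one. Using $\sum_s(I-X_sX_s^\top\hO)=0$, as do \citet{liu2026}, we find
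\begin{align*}
\widehat\psi_{2,k}(\hO)&=\frac1{n-1}\sum_{i\ne l}A_iP_{il}Y_l=\frac1n\sum_{i,l}A_iP_{il}Y_l+O(\rho),\\
\widehat\psi_{3,k}(\hO)-\widehat\psi_{2,k}(\hO)&=\frac{n}{(n-1)(n-2)}\sum_{i\ne l}A_iP_{il}Y_l\Big(P_{ii}+P_{ll}-\frac2n\Big)=O\Big(\max_iP_{ii}+\frac1n\Big).
\end{align*}
The projection $P$ fixes the vectors $(a(X_i))_i$ and $(b(X_i))_i$. Therefore
\begin{equation*}
\frac1n\sum_{i,l}A_iP_{il}Y_l=\psi+\bbP_n\phi+r_A^\top\hO r_Y,
\end{equation*}
where $r_A=\bbP_n[X\{A-a(X)\}]$ and $r_Y=\bbP_n[X\{Y-b(X)\}]$. These are averages of independent centered vectors of length $O(\sqrt k)$, so $\E|r_A|^4+\E|r_Y|^4\lesssim\rho^2$.

On the event $\delta\le1/2$ we have $\max_iP_{ii}\le2B\rho$ and $|r_A^\top\hO r_Y|\le2|r_A||r_Y|$, which contribute $O(\rho)$ in $L^2$. On its complement, every term above is $O(1)$. The computation in \eqref{eq:bad} shows that this complement has probability at most $e^{-p}\le n^{-2}$, so it contributes $O(1/n)$. \qed

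\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

We use a slightly perturbed histogram basis, without normalizing $\Sigma$. Let $V$ be uniform on $\{1,\dots,k\}$, and let $D$ be independent of $V$ and uniform on the probability simplex in $\mathbb{R}^k$. For $0<\tau\le1/2$, set
\begin{equation*}
A=Y=1,\qquad X=\sqrt k\,\{(1-\tau)\mathsf e_V+\tau D\},
\end{equation*}
where $\mathsf e_1,\dots,\mathsf e_k$ are the coordinate vectors.

\paragraph{Step i: the assumptions hold.} Clearly $|X|^2\le k$. The vector $X$ has a density on the hyperplane $\mathbf 1^\top x=\sqrt k$, so $\hS$ is almost surely invertible. Direct calculation gives $\mu=\eta=\mathbf 1/\sqrt k$ and
\begin{equation*}
\Sigma=\kappa I+(1-\kappa)\mathbf 1\mathbf 1^\top/k,\qquad \kappa=(1-\tau)^2+\frac{\tau^2}{k+1}\in[1/4,1].
\end{equation*}
Thus $\psi=1$. For $x$ in the support of $X$, we have $x^\top\Omega X=\kappa^{-1}x^\top X-(\kappa^{-1}-1)$, with $x^\top X\ge0$ and $\E(x^\top X)=1$. So $\E|x^\top\Omega X|\le7$, and Assumption~\ref{as:stable} holds with $C_\Pi=7$.

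\paragraph{Step ii: the estimator at $\tau=0$.} Let $N_c$ count the indices $i$ with $V_i=c$. By Chernoff's bound, with probability tending to one, $\max_c|kN_c/n-1|\le(\log n)^{-1/2}$. We work on this event. At $\tau=0$, $X_i^\top\hO X_l$ equals $n/N_c$ if $V_i=V_l=c$ and vanishes if $V_i\ne V_l$. Multiplying out \eqref{eq:def} and using $\sum_{r=j-1}^{m-2}\binom r{j-1}=\binom{m-1}j$, we get
\begin{align*}
\hpsi(\hO)&=\sum_{j=1}^{m-1}(-1)^{j-1}\binom{m-1}j\,\bbU_{n,j+1}\Big(\prod_{s=1}^jX_s^\top\hO X_{s+1}\Big)\\
&=\sum_{j=1}^{m-1}(-1)^{j-1}\binom{m-1}j\,c_{n,j+1}\sum_{c=1}^k\frac{N_c}n\prod_{s=1}^j\Big(1-\frac s{N_c}\Big)
=\sum_{c=1}^k\frac{N_c}n\,f(1/N_c)+O(1/n),
\end{align*}
where $f(x)=\sum_{j=1}^{m-1}(-1)^{j-1}\binom{m-1}j\prod_{s=1}^j(1-sx)$. This polynomial has $f(0)=1$ and degree exactly $m-1\ge1$. Hence $f(x)-1\sim\beta x^d$ as $x\to0$, for some $\beta\ne0$ and $d\ge1$. It follows that
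\begin{equation*}
\hpsi(\hO)-1=\{\beta+o(1)\}(\log n)^{-3d}.
\end{equation*}

\paragraph{Step iii: the perturbation.} Fix $n$. There are finitely many configurations $(V_1,\dots,V_n)$ with no empty cell. On each of them, $\hpsi(\hO)$ converges to its value at $\tau=0$ as $\tau\to0$, uniformly in $D_1,\dots,D_n$. Choose $\tau=\tau_n>0$ so that the difference is at most $1/n$. The last display then remains true with probability tending to one, and so $\sqrt n\,|\hpsi(\hO)-\psi|\to\infty$ in probability. \qed

\end{document}
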